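\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cl}{cl}

\title{A Pigeonhole Proof of the Proximity Theorem\\ for Sparse Paving Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the elements of a matroid be labeled by an abelian group, and let $F$ be a finite set of group elements. The proximity conjecture asserts that if some basis has label sum outside $F$, then such a basis can be reached from every basis by at most $|F|$ exchanges. Garamvölgyi, Mizutani, Oki, Schwarcz, and Yamaguchi proved this for sparse paving matroids. Liu, Oki, and Xu recently proved it for all matroids by means of the Kemperman--Scherk addition theorem.

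We give a half-page proof for sparse paving matroids whose only tool is the pigeonhole principle. It needs no addition theorem, no minors, and no induction: from the labels alone, it writes down two sets, one of which must be a closer feasible basis. As a supplement, we record a shortened, self-contained form of the argument of Liu, Oki, and Xu, which covers the case $|F|\le 4$ of Garamvölgyi et al.
\end{abstract}

\section{Introduction}

A \emph{labeling} of a finite set $E$ is a map $\psi\colon E\to\Gamma$ into an abelian group $\Gamma$. The \emph{label} of a subset $X\subseteq E$ is $\psi(X)\coloneqq\sum_{e\in X}\psi(e)$. Given a set $F\subseteq\Gamma$ of forbidden labels, we say that $X$ is \emph{$F$-avoiding} if $\psi(X)\notin F$. Parity and congruency conditions are the basic examples. Liu and Xu~\cite{LX} asked how far a matroid basis can be from the nearest basis with a prescribed label. Hörsch, Imolay, Mizutani, Oki, and Schwarcz~\cite{HIMOS} extended the question to forbidden sets and proposed the following answer.

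\begin{conjecture}[Proximity Conjecture~\cite{HIMOS}; now a theorem~\cite{LOX}]\label{conj:proximity}
Let $M$ be a matroid with a labeling $\psi\colon E(M)\to\Gamma$, and let $F\subseteq\Gamma$ be finite. If $M$ has an $F$-avoiding basis, then for every basis $A$ it has an $F$-avoiding basis $B$ with $|A\setminus B|\le|F|$.
\end{conjecture}

The main theorem of Garamvölgyi, Mizutani, Oki, Schwarcz, and Yamaguchi~\cite{GMOSY} is that Conjecture~\ref{conj:proximity} holds for sparse paving matroids. Their proof passes to a minor with a unique $F$-avoiding basis and distinguishes whether it has many or few labels, with two subcases for each. When there are few labels, it uses two structural lemmas on label classes, a recoloring, and an inductive construction of suitable orderings of two bases. The same paper settles the case $|F|\le4$ with the help of a SAT solver.

Liu, Oki, and Xu~\cite{LOX} have since proved the conjecture in full, and even its weighted version. Without weights, their proof contracts the elements of a basis one at a time, applies the Kemperman--Scherk theorem~\cite{Scherk,Kemperman} at every step, and adds up the resulting inequalities by following the rank of each label class.

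\paragraph{Our contributions.}
We give a direct proof of the sparse paving theorem. Call two sets of the same size \emph{adjacent} if they differ by exchanging a single element. In a sparse paving matroid, two adjacent sets of the size of a basis cannot both be dependent. Hence it is enough to find two adjacent $F$-avoiding sets that are closer to $A$ than a given distant $F$-avoiding basis. This is a problem about labeled sets, in which the matroid plays no part, and Lemma~\ref{lem:main} solves it by the pigeonhole principle. In contrast to~\cite{LOX}, no sumsets, ranks of label classes, or contractions are involved.

Several ingredients come from earlier work. The choice of a closest basis appears in~\cite{LX,HIMOS}, and the classical pigeonhole argument on partial sums was applied to this problem in~\cite{HIMOS}. From~\cite{GMOSY} we take the distinction between many and few labels, the use of a set with pairwise distinct labels, and the idea of ordering two bases so that every proper interval separates two equally labeled elements. The simplification has two sources. First, we count and compare labels within each of the two bases separately, which removes the subcases, the structural lemmas, and the recoloring. Second, we replace the inductive construction of~\cite[Lemma~3.4]{GMOSY} with an explicit pair of orderings.

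To cover the case $|F|\le4$ as well, we include a short proof for arbitrary matroids. That proof is a streamlining of~\cite{LOX}, and we claim no new method there.

\paragraph{Related work.}
Hörsch et al.~\cite{HIMOS} proved the conjecture for $|F|\le2$, for ordered groups, and for strongly base orderable matroids. Chen and, independently, Bhardwaj proved it for representable matroids; see the account in~\cite{LOX}. That result does not contain the sparse paving theorem, since the Vámos matroid, for example, is sparse paving. Bonin~\cite{Bonin} established several other exchange properties of sparse paving matroids.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sparse} contains the proof for sparse paving matroids. Section~\ref{sec:general}, on which that proof does not depend, treats arbitrary matroids. Section~\ref{sec:conclusion} closes with two comments.

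\section{Preliminaries}\label{sec:prelim}

We write $[k]\coloneqq\{1,\dots,k\}$. For a set $X$ of elements of the ground set, $X-x+y$ stands for $(X\setminus\{x\})\cup\{y\}$, and similarly for other additions and removals. Our matroid terminology is that of Oxley~\cite{Oxley}, and $\cl$ denotes closure.

A matroid is \emph{paving} if it has no circuit of size smaller than its rank. It is \emph{sparse paving} if, in addition, its dual is paving. We need only the following standard property (see, e.g.,~\cite{Bonin}).

\begin{lemma}\label{lem:adjacent}
In a sparse paving matroid of rank $r$, at least one of any two adjacent $r$-element sets is a basis.
\end{lemma}

\begin{proof}
Suppose that $X$ and $X'$ are adjacent and both dependent. The set $X\cap X'$ has $r-1$ elements, so it is independent, and its closure is a hyperplane containing the $r+1$ elements of $X\cup X'$. The complement of this hyperplane is a cocircuit of size less than $|E(M)|-r$, so the dual is not paving.
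\end{proof}

\section{Proximity Theorem for Sparse Paving Matroids}\label{sec:sparse}

\begin{theorem}[{\cite[Theorem~3.1]{GMOSY}}]\label{thm:sparse}
Conjecture~\ref{conj:proximity} holds for every sparse paving matroid.
\end{theorem}

We deduce the theorem from a statement about labeled sets.

\begin{lemma}\label{lem:main}
Let $A$ and $B$ be disjoint $d$-element sets, $\psi\colon A\cup B\to\Gamma$ a labeling, and $F\subseteq\Gamma$ a set with $|F|<d$, $\psi(A)\in F$, and $\psi(B)\notin F$. Then $A\cup B$ has two adjacent $F$-avoiding $d$-element subsets that both meet $A$.
\end{lemma}

\begin{proof}
Call a $d$-element subset of $A\cup B$ \emph{good} if it is $F$-avoiding and meets $A$. Suppose that no two good sets are adjacent. Let $p$ and $q$ be the numbers of distinct labels on the elements of $A$ and of $B$, respectively.

\smallskip
\emph{Case 1: $p+q\ge d+2$.}
At most one label occurs in both $A$ and $B$. Indeed, if $\psi(a)=\psi(b)\ne\psi(a')=\psi(b')$ with $a,a'\in A$ and $b,b'\in B$, then $B-b+a$ and $B-b+a-b'+a'$ are adjacent good sets. Thus at least $d+1$ labels occur in $A\cup B$. As $p\ge2$, we can choose a set $Z$ of $d+1$ elements with distinct labels, at least two of them from $A$. The $d+1$ sets $Z-z$ with $z\in Z$ are pairwise adjacent, meet $A$, and have distinct labels. Since $|F|\le d-1$, two of them are good, a contradiction.

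\smallskip
\emph{Case 2: $p+q\le d+1$.}
Let $m\coloneqq d+1-p$, so that $q\le m\le d$. Order $A$ as $a_1,\dots,a_d$ and $B$ as $b_1,\dots,b_d$ so that
\begin{enumerate}[label=(\alph*),nosep]
\item every label occurring in $A$ occurs among the last $p$ elements $a_m,\dots,a_d$;
\item every label occurring in $B$ occurs among $b_1,\dots,b_m$;
\item $\psi(a_1)=\psi(a_m)$.
\end{enumerate}
Given (a), we obtain (c) by permuting $a_m,\dots,a_d$; there is nothing to do if $m=1$.

For $I\subseteq[d]$, let $B_I\coloneqq\{a_i\mid i\in I\}\cup\{b_i\mid i\notin I\}$. There is a nonempty interval $I$ for which $B_I$ is good. Indeed, either one of $B_{[1]},\dots,B_{[d]}$ is good, or all their labels lie in $F$. In the latter case $\psi(B_{[k]})=\psi(B_{[\ell]})$ for some $k<\ell$, and $I=\{k+1,\dots,\ell\}$ satisfies $\psi(B_I)=\psi(B)\notin F$.

For this interval,
\begin{equation}\label{eq:closed}
\text{if $i\in I$, and $\psi(a_i)=\psi(a_j)$ or $\psi(b_i)=\psi(b_j)$, then $j\in I$.}
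\end{equation}
Otherwise $B_I-a_i+a_j$ or $B_I-b_j+b_i$, respectively, would be a good set adjacent to $B_I$.

We now apply \eqref{eq:closed} repeatedly. The interval $I$ contains an index at least $m$ by (a), and an index at most $m$ by (b), so $m\in I$. By (c) we get $1\in I$, and hence $[m]\subseteq I$. Now (b) gives $I=[d]$. Thus $A=B_I$ is good, contradicting $\psi(A)\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $B$ be an $F$-avoiding basis minimizing $d\coloneqq|A\setminus B|$, and suppose that $d>|F|$. Then $\psi(A)\in F$. Apply Lemma~\ref{lem:main} to $A\setminus B$, $B\setminus A$, and the forbidden set $\{f-\psi(A\cap B)\mid f\in F\}$, and add $A\cap B$ to the two resulting sets. We obtain two adjacent $F$-avoiding sets of size $|B|$, each missing fewer than $d$ elements of $A$. One of them is a basis by Lemma~\ref{lem:adjacent}, contrary to the choice of $B$.
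\end{proof}

\section{Proximity Theorem for Arbitrary Matroids}\label{sec:general}

The second proximity result of~\cite{GMOSY}, for $|F|\le4$, is a special case of the next theorem.

\begin{theorem}[Liu, Oki, and Xu~\cite{LOX}]\label{thm:general}
Conjecture~\ref{conj:proximity} holds for every matroid.
\end{theorem}

We follow the strategy of~\cite{LOX}, which is an analogue of the label counting of Schrijver and Seymour~\cite{SS}, with two shortcuts. We use only the label classes inside $A\setminus B$, whose independence is automatic. We also state the Kemperman--Scherk theorem in a form whose hypothesis is immediate in our setting. For completeness, we prove that form by the standard Dyson transform. For subsets of $\Gamma$, the symbol $+$ denotes sumsets and translates.

\begin{lemma}[Kemperman--Scherk~\cite{Scherk,Kemperman}]\label{lem:scherk}
If $Y,D\subseteq\Gamma$ are finite and $Y\not\subseteq Y+D$, then $|Y\cup(Y+D)|\ge|Y|+|D|$.
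\end{lemma}

\begin{proof}
We use induction on $|D|$, the case $D=\emptyset$ being trivial. Take $\delta\in D$. The sets $Y$ and $Y+\delta$ are distinct and of equal size, so $y+\delta\notin Y$ for some $y\in Y$. Let $Y'\coloneqq Y\cup(y+D)$ and $D'\coloneqq\{x\in D\mid y+x\in Y\}$. Then $|D'|<|D|$ and $|Y'|+|D'|=|Y|+|D|$. Moreover, $Y'+D'\subseteq Y+D$, because $(y+x)+x'=(y+x')+x\in Y+D$ for $x\in D$ and $x'\in D'$. Hence $Y'\not\subseteq Y'+D'$ and $Y'\cup(Y'+D')\subseteq Y\cup(Y+D)$, and the induction hypothesis for $(Y',D')$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $B$ be an $F$-avoiding basis closest to $A$, and write $B\setminus A=\{b_1,\dots,b_d\}$. For $0\le i\le d$, let $P_i\coloneqq(A\cap B)\cup\{b_1,\dots,b_i\}$, and let $Y_i$ be the set of labels of the bases $C$ with $P_i\subseteq C\subseteq A\cup B$. Any such basis other than $B$ is closer to $A$, so its label is in $F$. Thus
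\[
\{\psi(B)\}=Y_d\subseteq\dots\subseteq Y_0\subseteq F\cup\{\psi(B)\}.
\]
For $g\in\Gamma$ and $i\in[d]$, let
\[
A_g\coloneqq\{a\in A\setminus B\mid\psi(a)=g\},\qquad
D_i\coloneqq\{g-\psi(b_i)\mid g\in\Gamma,\ b_i\in\cl(P_{i-1}\cup A_g)\}.
\]
As $i$ runs from $0$ to $d$, the rank of $P_i\cup A_g$ rises from $|B|-d+|A_g|$ to $|B|$ in steps of $0$ or $1$. So exactly $|A_g|$ steps are $0$, and therefore $\sum_i|D_i|=\sum_g|A_g|=d$.

Suppose that $b_i\in\cl(P_{i-1}\cup A_g)$ and that $C$ is a basis with $P_i\subseteq C\subseteq A\cup B$. The hyperplane $\cl(C-b_i)$ contains $P_{i-1}$ but not $b_i$, so it misses some $a\in A_g$. Then $C-b_i+a$ is a basis other than $B$ that lies between $P_{i-1}$ and $A\cup B$. This shows that $Y_i+D_i\subseteq Y_{i-1}\cap F$. Since $\psi(B)\in Y_i\setminus F$, Lemma~\ref{lem:scherk} gives $|Y_{i-1}|\ge|Y_i|+|D_i|$. Summing over $i$, we get $|F|+1\ge|Y_0|\ge d+1$.
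\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof in Section~\ref{sec:sparse} is constructive, and its two candidate sets depend only on the labels. In a sparse paving matroid, one independence query therefore suffices to move a given $F$-avoiding basis closer to $A$, as long as its distance from $A$ exceeds $|F|$ and $A$ is not itself $F$-avoiding.

The orderings in Lemma~\ref{lem:main} are chosen according to the labels, and the sets $B_I$ need not be bases. In particular, our argument does not settle the conjecture of~\cite{GMOSY} that sparse paving matroids are subsequence-interchangeably base orderable.

\end{document}
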